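\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\cL}{\mathcal L}
\title{Tur\'an numbers for disjoint tight paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Yuan and Zhang determined, for all $n$, the Tur\'an number of a disjoint union of paths at most one of which has odd order, and pointed to the same problem for hypergraphs. We study it for tight paths in every uniformity $r\ge3$. For every union $F$ of at least two sufficiently long tight paths, we determine $ex(n,F)$ and all extremal hypergraphs when $n$ is large. Unless one path contains almost all of $F$, our bound on $n$ is linear in the order of $F$. This proves the analogue for long tight paths of a conjecture of Bushaw and Kettle. Moreover, for $m$ disjoint tight paths on $k$ vertices with $m$ and $k$ large, we determine the Tur\'an number and all extremal hypergraphs for \emph{all} $n$. As for graphs, the formulas contain auxiliary Tur\'an numbers as lower order terms.
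\end{abstract}

\section{Introduction}

An \emph{$r$-graph} $H$ is a family of $r$-subsets, called edges, of a finite set $V(H)$. We write $e(H)$ for the number of edges, $\deg(x)$ for the degree of a vertex, $H[Y]$ for the subgraph induced by $Y$, and $H-U$ for $H[V(H)\setminus U]$. A \emph{face} is a set of $r-1$ vertices, and $\partial H$ is the set of faces contained in an edge. The \emph{link} of $x$ is the $(r-1)$-graph of faces $\alpha$ with $\alpha\cup\{x\}\in H$.

The \emph{tight path} $P_k$ is a sequence of $k$ distinct vertices in which every $r$ consecutive vertices form an edge. Its \emph{ends} are the faces formed by its first and its last $r-1$ vertices. A \emph{tight linear forest} is a vertex-disjoint union of tight paths, and $m\cdot P_k$ denotes $m$ disjoint copies of $P_k$. The \emph{Tur\'an number} $ex(n,F)$ is the largest size of an $F$-free $r$-graph on $n$ vertices, and similarly for a family.

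For graphs, $ex(n,P_k)$ is known by the work of Erd\H{o}s and Gallai \cite{EG} and Faudree and Schelp \cite{FS}. Bushaw and Kettle \cite{BK} found $ex(n,m\cdot P_k)$ for $n$ exponentially large in $k$, and conjectured that $n=\Omega(mk)$ is enough. Lidick\'y, Liu and Palmer \cite{LLP} treated all linear forests for large $n$. Yuan and Zhang \cite{YZ} covered all $n$ when at most one path has odd order. For equal paths their result is the following.

\begin{theorem}[\cite{YZ}]\label{YZ}
Let $r=2$, let $k\ge4$ be even and let $n\ge mk$. Then
$$ex(n,m\cdot P_k)=\max\left\{\binom{mk-1}2+ex(n-mk+1,P_k),\ \binom n2-\binom{n-mk/2+1}2\right\}.$$
\end{theorem}

In hypergraphs, disjoint loose and linear paths were studied for large $n$ by Bushaw and Kettle \cite{BK2}. Tight paths present two obstacles. First, the Tur\'an problem for a single tight path is a case of Kalai's conjecture; see \cite{FJKMV,GKL} for earlier bounds. That conjecture was settled in 2026, by the method that proved the Erd\H{o}s--S\'os conjecture (see \cite{RS}). We need the case of paths.

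\begin{theorem}[\cite{MV}]\label{Kalai}
If $k\ge r\ge2$ and $H$ is a $P_k$-free $r$-graph, then $e(H)\le\frac{k-r}{r}|\partial H|$.
\end{theorem}

Second, for small $n$ the problem is tied to Erd\H{o}s's matching conjecture \cite{E}. Chi, Sun and Wang recently proved this conjecture for fixed $r$ and large matchings, together with a stability version.

\begin{theorem}[\cite{CSW}]\label{CSW}
Fix $r\ge3$, and let $s\to\infty$ with $n\ge r(s+1)$ and $n/s$ bounded. Suppose that an $r$-graph on $n$ vertices has no $s+1$ disjoint edges and has at least
$$\max\left\{\binom{r(s+1)-1}r,\ \binom nr-\binom{n-s}r\right\}-o(n^r)$$
edges. Then it differs in $o(n^r)$ edges either from a complete $r$-graph on $r(s+1)-1$ vertices or from the family of all $r$-sets meeting some $s$-set.
\end{theorem}

To state our results we introduce two constructions.

\begin{definition}\label{def}
Let $F=P_{k_1}\cup\dots\cup P_{k_m}$, where $m\ge2$ and $k_1\ge\dots\ge k_m\ge r$. Put
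$$v=\sum_i k_i,\quad a_i=\lfloor k_i/r\rfloor,\quad A=\sum_i a_i,\quad s=A-1,\quad \rho=\min_i(k_i-ra_i).$$
Let $\cL$ be the family of tight linear forests with exactly $\rho+1$ edges, and let $n\ge v$.

(1) An $r$-graph on $n$ vertices is of \emph{cover type} if it consists of all $r$-sets meeting some $s$-set, together with a largest $\cL$-free $r$-graph on the other vertices. Its size is
$$f(n)=\binom nr-\binom{n-s}r+ex(n-s,\cL).$$

(2) Fix a set $K$ of $v-1$ among $n$ vertices. Let $h(n,k)$ be the largest size of a $P_k$-free $r$-graph in which every edge has at least two vertices outside $K$. Adding all $r$-subsets of $K$ to such a largest $r$-graph gives an $r$-graph of \emph{clique type with parameter $k$}. Its size is
$$g(n,k)=\binom{v-1}r+h(n,k).$$
\end{definition}

For $r=2$ we have $ex(n,\cL)=\rho$ and $h(n,k)=ex(n-v+1,P_k)$, so these are the constructions of \cite{LLP,YZ}. For $r\ge3$, the term $ex(n,\cL)$ is zero if some $k_i$ is divisible by $r$, and is $\Theta(n^{r-2})$ otherwise. Also $h(n,k)=O(kn^{r-1})$ by Theorem~\ref{Kalai}. Our main results are the following two theorems.

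\begin{theorem}\label{main1}
For every $r\ge3$ there are $k_0$ and $C$ such that, if $k_m\ge k_0$ and $n\ge Cv^4/(v-k_1)^3$, then
$$ex(n,F)=f(n).$$
Moreover, the extremal $r$-graphs are exactly those of cover type.
\end{theorem}

\begin{theorem}\label{main2}
For every $r\ge3$ there are $k_0$ and $\varepsilon>0$ such that, if $k_0\le k_m\le k_1\le\varepsilon v$, then for all $n\ge v$,
$$\max\{f(n),g(n,k_m)\}\le ex(n,F)\le\max\{f(n),g(n,k_1)\}.$$
An $F$-free $r$-graph attaining the upper bound is of cover type or of clique type with parameter $k_1$. Moreover, $ex(n,F)=f(n)$ for all $n\ge(1+\frac1{2r})v$.
\end{theorem}

For paths of equal order the two bounds in Theorem~\ref{main2} coincide. This extends Theorem~\ref{YZ}, for large $m$ and $k$, to every uniformity and every residue of $k$ modulo $r$. We are not aware of earlier exact results for unions of long tight paths with $r\ge3$.

The proofs follow the stability method of Simonovits \cite{S} and use Theorems~\ref{Kalai} and \ref{CSW}. Looking for vertices of large degree inside a partial copy of $F$ is an idea from \cite{BK,LLP}. The cleaning step in Lemma~\ref{bundles} is in the spirit of F\"uredi's delta-system method \cite{Fu}.

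Section 2 contains some observations and the analysis of $r$-graphs close to the cover construction. Theorem~\ref{main1} and its corollaries are proved in Section 3, and Theorem~\ref{main2} in Section 4. Section 5 describes what remains open.

\section{Several Observations and Lemmas}

Both theorems are proved by considering a sequence of counterexamples in which $r\ge3$ is fixed and $k_m\to\infty$. All asymptotic notation refers to this sequence, and our assertions concern its sufficiently late terms. In particular $a_i\to\infty$ and $k_i\le(r+1)a_i$. We put
$$N=\binom n{r-1},\qquad \theta=\frac1{100r^2},\qquad \kappa=\frac1{20r}.$$
Theorem~\ref{Kalai} is used in two forms.
\begin{itemize}
\item[(K1)] A $P_{k_i}$-free $r$-graph $G$ on at most $n$ vertices has at most $a_i|\partial G|\le a_iN$ edges.
\item[(K2)] Any family of more than $\binom n{r-2}$ faces in the link of a vertex $z$ contains an $(r-1)$-uniform tight path on $2r-2$ vertices. Inserting $z$ in the middle gives a $P_{2r-1}$ \emph{centred at $z$}. It has $r$ edges, and its ends belong to the family.
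\end{itemize}

\subsection{Several Observations}

The following facts are proved in Appendix A.

\medskip\noindent\textbf{Observation 1.} The $r$-graphs of cover type, and those of clique type with parameter $k_m$, are $F$-free.

\medskip\noindent\textbf{Observation 2.} $ex(n,\cL)=0$ if $\rho=0$, and $ex(n,\cL)=\Theta(n^{r-2})$ otherwise.

\medskip\noindent\textbf{Observation 3.} Let $\phi(c)=c^r-(c-1/r)^r$. If $n/v\to c<\infty$, then $f(n)=(\phi(c)+o(1))v^r/r!$. Moreover, $\phi(c)>1$ for $c\ge1+\frac1{2r}$.

\medskip\noindent\textbf{Observation 4.} Let $q\in\{r-1,r\}$, and let $G$ be a $q$-graph with $y$ vertices and $\mu$ non-edges, where $y$ is large. Then $G$ has a spanning subgraph with at most $1.06\mu$ non-edges in which every $(q-1)$-set lies in no edge or in at least $\kappa y$ edges.

\medskip
For such a $q$-graph $G$, the \emph{defect} of a set $\beta$ of at most $q$ vertices is the proportion of non-edges among the $q$-sets containing $\beta$. If $|\beta|<q$, it equals the average defect of the sets obtained by adding one vertex to $\beta$.

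\medskip\noindent\textbf{Observation 5.} Suppose that the empty set has defect at most $\omega$, where $0<\omega<1$. Call a face \emph{typical} for $G$ if all its subsets have defect at most $\sqrt\omega$. Then all but a proportion $2^r\sqrt\omega$ of the faces are typical.

\subsection{Several Lemmas}

Throughout this subsection $H$ is an $r$-graph on $n$ vertices, $k_1=o(n)$ and $\liminf n/v>1$. We assume that $H$ has a \emph{hub set}. This is a set $X$ with $A/3\le|X|\le A$ such that, for some $\omega=o(1)$, the link $L_x$ of every $x\in X$ on $Y=V(H)\setminus X$ misses at most a proportion $\omega$ of the faces in $Y$.

Let $\mu$ be the total number of non-edges of the links $L_x$, and let $G_x\subseteq L_x$ be given by Observation 4. A face in $Y$ is \emph{attached} if it belongs to $G_x$ for at least $|X|/10$ vertices $x\in X$. The number $b$ of unattached faces satisfies
\begin{equation}\label{b}
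b\le\frac{1.06\mu}{0.9|X|}\le\frac{1.2\mu}{|X|}=o(N).
\end{equation}
A \emph{bundle} is a collection of at most $r$ disjoint tight paths in $H[Y]$, each with at most $4r$ vertices and with both ends attached. It is \emph{full} if it has at least $r$ edges. The first lemma says that a full bundle can replace a vertex of $X$.

\begin{lemma}\label{embed}
Let $F'$ be a union of components of $F$ whose numbers $a_i$ have sum $A'\ge A/3$. Let $W$ be a set of $o(n)$ vertices. Suppose that there are $u=o(A)$ disjoint full bundles and that $A'\le|X|+u$. Then $H$ contains a copy of $F'$ which has at most $A'-u$ vertices in $X$, and whose other vertices lie in the bundles or outside $W$. If $F'=F$, then one of the bundles is only required to have at least $\rho+1$ edges.
\end{lemma}

\begin{proof}
Assign $u_i\le a_i/(4r+1)$ bundles to each component $P_{k_i}$ of $F'$, so that all bundles are assigned. This is possible since $a_i\to\infty$ and $u=o(A')$. The exceptional bundle, if present, goes to a component with $k_i=ra_i+\rho$.

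For the component $P_{k_i}$ put $p=a_i-u_i$. We construct a tight path
$$Q_0\,x_1\,Q_1\,x_2\cdots x_p\,Q_p,\qquad x_1,\dots,x_p\in X.$$
The paths of the assigned bundles serve as $Q_2,Q_6,Q_{10},\dots$, which is possible as $4ru_i\le p$. Every other $Q_l$ consists of $r-1$ vertices of $Y\setminus W$. If the assigned bundles have $E$ edges, this path has $rp+r-1+E$ vertices. This is at least $k_i$, because $E\ge ru_i$, or $E\ge r(u_i-1)+\rho+1$ in the exceptional case.

All these paths together use $A'-u$ vertices of $X$ and at most $(r-1)(A+m)+O(u)\le v-A+o(n)$ vertices of $Y$. So for some fixed $\delta>0$, at least $\delta n$ vertices of $Y\setminus W$ are unused at all times.

First treat each end $\alpha$ of each bundle path. Since $\alpha$ is attached and $u=o(A)$, we can choose unused $x,x'\in X$ with $\alpha\in G_x$. Continue $\alpha$ by $r-1$ unused vertices of $Y\setminus W$ along a tight path of $G_x$. There are at least $(\kappa|Y|/2)^{r-1}$ ways to do so. By Observation 5 we may arrange that the new vertices form a face $\alpha'$ which is typical for $L_{x'}$. Then the bundle path followed by $x,\alpha',x'$ is a tight path of $H$. For the path $Q_{4l-2}$ this defines $Q_{4l-3}$, $Q_{4l-1}$ and $x_{4l-3},\dots,x_{4l}$. Choose the remaining $x_l$ arbitrarily among the unused vertices of $X$.

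Each edge that still has an empty position now contains exactly one $x\in X$, and its vertices already chosen in $Y$ form a set of defect at most $\sqrt\omega$ in $L_x$. Fill the empty positions one by one. A position lies in at most $r$ edges. For each of them, by Markov's inequality, at most $\delta n/(2r)$ vertices would multiply the defect by more than $2r/\delta$. So some unused vertex of $Y\setminus W$ avoids this for all these edges. In the end every defect is at most $(2r/\delta)^r\sqrt\omega<1$, which means that every required edge is present.
\end{proof}

\begin{lemma}\label{bundles}
(1) Let $z\in Y$ have degree at least $\theta N/2$ in $H[Y]$. Then some $P_{2r-1}$ centred at $z$ is a full bundle. Its other vertices can be chosen outside any given set of $o(n)$ vertices.

(2) Let $R\subseteq H[Y]$ be $P_{k_j}$-free and let $t\ge1$. One can delete at most $(a_j+O(t))b$ edges from $R$ so that the following holds in the remaining $r$-graph. Any $rt$ or fewer disjoint tight paths, each with at most $2r$ vertices, extend to disjoint tight paths with attached ends and at most $4r$ vertices each.
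\end{lemma}

\begin{proof}
(1) Only $o(N)$ faces are unattached or meet the given set. Apply (K2) to the rest of the link of $z$.

(2) First delete the edges all of whose faces are unattached. By (K1) there are at most $a_jb$ of them. For an unattached face $\beta$ and a remaining edge $e\supset\beta$, define the \emph{type of $e$ at $\beta$} as
$$\{w\in\beta:\ e\setminus\{w\}\text{ is attached}\}.$$
This set is nonempty. As long as some type occurs at some $\beta$ in a positive number of edges that is smaller than $5r^2t$, delete these edges. Each pair of a face and a type is treated at most once, so $O(t)b$ further edges are deleted.

Suppose that one of the given paths has last edge $e=w_1\cdots w_r$ and that its end $\beta=e\setminus\{w_1\}$ is unattached. Pick $w_l$ in the type of $e$ at $\beta$. At most $4r^2t$ vertices are ever used, so there is an unused vertex $y$ such that $e'=\beta\cup\{y\}$ is an edge of the same type. Append $y$ to the path. The face $e'\setminus\{w_l\}$ is attached, and $w_l$ is one place nearer to the front of the last edge. Repeat with the same $w_l$ while the end is unattached. After at most $r-1$ steps $w_l$ is the first vertex of the last edge, and then the end is attached. Do this for every end.
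\end{proof}

\begin{lemma}\label{cover}
Suppose that $|X|=A-d$, where $d=o(A)$ and $d\le A-a_1$. If $H$ is $F$-free and $e(H)\ge f(n)$, then $H$ is of cover type.
\end{lemma}

\begin{proof}
Let $Z$ be the set of vertices of degree at least $\theta N$ in $H[Y]$. By Lemma~\ref{bundles}(1), any $d$ or fewer vertices of $Z$ give as many disjoint full bundles, which avoid any $o(n)$ given vertices outside $Z$. So Lemma~\ref{embed} shows that $t=d-|Z|\ge1$.

Let $R=H[Y\setminus Z]$, which has $n-s+t-1$ vertices. Let $\mu'\ge\mu$ be the number of non-edges of $H$ meeting $X\cup Z$. Since $s\le n/r$, we have $\binom{n-s}{r-1}\ge N/3$. Thus $e(H)\ge f(n)$ gives
\begin{equation}\label{R}
\begin{split}
e(R)&\ge\binom{n-s+t-1}r-\binom{n-s}r+ex(n-s,\cL)+\mu'\\
&\ge\frac{(t-1)N}3+ex(n-s,\cL)+\mu'.
\end{split}
\end{equation}

Remove from $R$ the vertices of disjoint copies of $P_{k_m},P_{k_{m-1}},\dots$ in this order. Stop when the next copy does not exist, or when the sum of the $a_i$ of the removed paths reaches $t$. As $a_2+\dots+a_m\ge t$, only indices $j\ge2$ are involved, and for these $a_j\le A/2$.

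Suppose that the sum reaches $t$. The removed paths have $O(t)+k_1=o(n)$ vertices, and the other components satisfy $A/3\le A'\le A-t=|X|+|Z|$. Lemma~\ref{embed}, with the bundles given by $Z$, completes a copy of $F$. This is a contradiction.

Hence we reach a $P_{k_j}$-free $r$-graph with $j\ge2$ after removing at most $(r+1)(t-1)$ vertices, each of degree less than $\theta N$ in $R$. Apply Lemma~\ref{bundles}(2) to it. By \eqref{b} this deletes at most $(0.6+o(1))\mu\le0.7\mu'$ edges. By \eqref{R}, the resulting $r$-graph $R'$ satisfies
$$e(R')\ge\frac{(t-1)N}4+ex(n-s,\cL)+0.3\mu'.$$

\textbf{Case 1.} $t\ge2$. Then $e(R')>r^2t\theta N$, so a maximal matching of $R'$ has at least $rt$ edges. Extending $rt$ of them gives $t$ disjoint full bundles. Together with those from $Z$ we have $d$ full bundles, so $H$ contains $F$ by Lemma~\ref{embed}. This is a contradiction.

\textbf{Case 2.} $t=1$. Then $R$ has $n-s$ vertices. A member of $\cL$ in $R'$ would extend to a bundle with at least $\rho+1$ edges, and Lemma~\ref{embed} would again give $F$. So $R'$ is $\cL$-free, which forces $\mu'=0$. Then $b=0$ and $R'=R$, and $H$ is of cover type with respect to the $s$-set $X\cup Z$.
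\end{proof}

\section{Proof of Theorem~\ref{main1} and Corollaries}

\begin{proof}[Proof of Theorem~\ref{main1}]
The lower bound is Observation 1. Put $D=A-a_1$. If the theorem fails, there is a sequence of $F$-free $r$-graphs $H$, not of cover type, with
$$k_m\to\infty,\qquad nD^3/A^4\to\infty,\qquad e(H)\in\{f(n),f(n)+1\}.$$
Since $D\ge(m-1)a_m$, we have $D\to\infty$ and $m=o(D)$. Also $v=o(n)$ and $A^2/n=o(D)$. By Observation 2,
$$(A-o(D))N\le e(H)\le AN.$$
By Lemma~\ref{cover}, it suffices to find $A-o(D)$ vertices of degree $(1-o(1))N$.

Choose $\lambda=o(D/A)$ with $A^2/(\lambda^2n)=o(D)$. Let $W$ be the set of vertices of degree at least $\lambda N$. Then $|W|=O(A/\lambda)=o(n)$. Any $v$ vertices outside $W$ meet $o(D)N$ edges, and at most $|W|^2\binom n{r-2}=o(D)N$ edges contain two vertices of $W$. Delete the latter edges to obtain $H'$. Every $P_k$ in $H'$ has at most $\lceil k/r\rceil$ vertices in $W$.

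Choose disjoint copies of $P_{k_1},P_{k_2},\dots$ in $H'$ as long as possible. We obtain their vertex set $U$ and an index $j$ such that $H'-U$ is $P_{k_j}$-free. By (K1) we have $j\ge2$, so $a_j\le\min\{D,A/2\}$. Moreover,
$$e(H'-U)\le a_jN,\qquad |U\cap W|\le A-a_j+m.$$
Comparing with $e(H)$, we get
$$\sum_{x\in U\cap W}\deg(x)\ge(A-a_j-o(D))N,\qquad e(H'-U)\ge(a_j-o(D))N.$$
All degrees are at most $N$. So there is $X\subseteq U$ with $A-a_j-o(D)\le|X|\le A-a_j$ whose vertices have degree $(1-o(1))N$. This is a hub set. The following claim, with $\eta$ tending to zero slowly, supplies the remaining $a_j-o(D)$ vertices.

\medskip
\textbf{Claim.} For every fixed $0<\eta<1/2$, at least $a_j-\eta D$ vertices outside $U$ have degree at least $(1-\eta)N$.

\medskip
Suppose that this fails along a subsequence. Delete these vertices from $H'-U$. We obtain a $P_{k_j}$-free $r$-graph $R$ with $e(R)\ge(\eta-o(1))DN$. Choose an integer $u=o(D)$, tending to infinity, so large that all the $o(D)$ terms above are $o(u)$.

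We find $u$ disjoint full bundles such that, in each bundle, the vertices belonging to $W$ have total degree at most $(1-\eta)N$. Let $Z$ be the set of vertices of $R$ whose degree in $H$ is at least $\theta N$. If $|Z|\ge u$, apply Lemma~\ref{bundles}(1) to $u$ of them, choosing all other vertices outside $W$. The lemma applies because $|X|=o(n)$.

If $|Z|<u$, apply Lemma~\ref{bundles}(2) to $R-Z$ with $t=u$. By \eqref{b} it deletes only $o(D)N$ edges, so $(\eta-o(1))DN$ edges remain. They contain a matching of size $ru$, which extends to $u$ disjoint full bundles in $R-Z$. Each has total degree at most $4r^2\theta N\le(1-\eta)N$.

Now apply Lemma~\ref{embed} to the union $F'$ of all components other than $P_{k_j}$. The resulting copy of $F'$ meets at most
$$(A-a_j-u)N+u(1-\eta)N+o(u)N$$
edges. So at least $(a_j+\eta u-o(u))N>a_jN$ edges avoid it. By (K1) they contain $P_{k_j}$, and hence $H$ contains $F$. This proves the claim and the theorem.
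\end{proof}

For equal paths $v-k_1\ge v/2$. So we obtain the analogue of the conjecture of Bushaw and Kettle.

\begin{corollary}
For every $r\ge3$ there are $k_0$ and $C$ such that $ex(n,m\cdot P_k)=f(n)$ whenever $m\ge2$, $k\ge k_0$ and $n\ge Cmk$.
\end{corollary}

\begin{corollary}\label{sandwich}
Suppose that $F$ and $n$ satisfy the conditions of Theorem~\ref{main1} and that every $k_i$ is divisible by $r$. Then every subgraph $F'$ of $F$ containing $v/r$ disjoint edges satisfies
$$ex(n,F')=\binom nr-\binom{n-v/r+1}r.$$
\end{corollary}

\begin{proof}
Here $\rho=0$, so the right side is $ex(n,F)\ge ex(n,F')$. The $r$-graph of cover type has no $v/r$ disjoint edges, so it is $F'$-free.
\end{proof}

\noindent\textbf{Remark.} Corollary~\ref{sandwich} covers unions of paths in which consecutive edges share $\ell$ vertices, provided $r-\ell$ divides $r$ and the orders are divisible by $r$. It also covers large unions of short tight paths with orders divisible by $r$, since these can be concatenated into long ones.

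\section{Proof of Theorem~\ref{main2}}

In this section $k_m\to\infty$ and $k_1=o(v)$. We need two more lemmas.

\begin{lemma}\label{stab}
Let $n/v\to c\in[1,\infty)$, and let $H$ be $F$-free with $e(H)\ge\max\{f(n),\binom{v-1}r\}$. Along a subsequence, one of the following holds.

(1) $c>1$ and $H$ has a hub set of size $A-o(A)$.

(2) $c<1+\frac1{2r}$ and $H$ differs in $o(n^r)$ edges from the complete $r$-graph on some set of $v+o(v)$ vertices.
\end{lemma}

\begin{proof}
If $c=1$, then (2) holds. Let $c>1$. We use the weak regularity lemma \cite{Ch}. For $\gamma>0$ it partitions $V(H)$ into $t$ parts of almost equal size, where $1/\gamma\le t\le t_0(\gamma)$, so that all but $\gamma t^r$ of the $r$-tuples of parts are regular. Regular means that passing to subsets of relative size at least $\gamma$ changes the density by at most $\gamma$. We let $\gamma\to0$ sufficiently slowly.

Let $H^*$ be the $r$-graph on the parts whose edges are the regular tuples of density at least $2\gamma$. All but $o(n^r)$ edges of $H$ lie in such tuples. By Observation 3,
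\begin{equation}\label{red}
e(H^*)\ge(\max\{\phi(c),1\}-o(1))\frac{(t/c)^r}{r!}.
\end{equation}

Consider an edge of $H^*$. While a proportion $\gamma$ of each of its parts is unused, the unused vertices span more than $a_1N$ edges with one vertex in each part, because $a_1=o(n)$. By (K1) these edges contain any prescribed component $P_{k_i}$. Such a path uses at most $\lceil k_i/r\rceil=(1+o(1))k_i/r$ vertices of each part. So components of $F$ can be packed until a proportion $1-o(1)$ of the tuple is covered.

As $H$ is $F$-free, the matching number of $H^*$ is therefore at most $(1+o(1))t/(rc)$. By \eqref{red} and Theorem~\ref{CSW}, $H^*$ is within $o(t^r)$ edges of one of the two families in that theorem. Up to $o(n^r)$ edges, $H$ is contained in the corresponding family on $V(H)$. By the bound on $e(H)$, it also misses only $o(n^r)$ members of this family.

If the family is a complete $r$-graph, then \eqref{red} gives $\phi(c)\le1$, and (2) follows from Observation 3. Otherwise it consists of the $r$-sets meeting a set of $(1+o(1))A$ vertices. Discarding $o(A)$ of these vertices gives (1).
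\end{proof}

The next proof uses the local lemma for random injections of Lu and Sz\'ekely \cite{LS}, in the following form. Consider a uniformly random injection between two finite sets, and a family of bad events, each prescribing the images of at most $r$ points. Suppose that for each point of either set, the bad events involving it have total probability at most $1/(8r)$. Then with positive probability no bad event occurs.

\begin{lemma}\label{clique}
Let $v\le n\le(1+\frac1{2r})v$. Suppose that $H$ differs in $o(n^r)$ edges from the complete $r$-graph on a set $K_0$ of $v+o(v)$ vertices. If $H$ is $F$-free and $e(H)\ge g(n,k_1)$, then $H$ is of clique type with parameter $k_1$.
\end{lemma}

\begin{proof}
Put $M=\binom v{r-1}$ and $T=h(n,k_1)$. Discard $o(n)$ vertices of $K_0$ to get a set $K_1$ in which every vertex lies in $o(M)$ non-edges of $H[K_1]$. Let $Z$ be the set of vertices outside $K_1$ whose link contains at least $\theta M$ faces of $K_1$. Put
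$$K=K_1\cup Z,\qquad B=V(H)\setminus K,\qquad d=v-|K|.$$
Then $|Z|=o(n)$, $|d|=o(n)$, $d\le|B|\le(\frac1{2r}+o(1))v$, and only $o(n^r)$ edges meet $B$.

Let $\mu=o(n^r)$ be the number of non-edges of $H[K]$, and let $G\subseteq H[K]$ be given by Observation 4. In this proof a face of $K$ is \emph{attached} if it lies in an edge of $G$. The number of unattached faces of $K$ is at most
\begin{equation}\label{b2}
\frac{1.06r\mu}{|K|-r+1}=o(M).
\end{equation}
A \emph{piece} is a subgraph of $H$ of one of three kinds:
\begin{itemize}
\item[(a)] a copy of a component of $F$;
\item[(b)] a $P_{2r-1}$ with attached ends;
\item[(c)] an edge consisting of an attached face and a vertex of $B$.
\end{itemize}

\textbf{Claim.} There is no collection of disjoint pieces with $o(n)$ vertices in total which covers at least $d$ vertices of $B$, uses each component of $F$ at most once in kind (a), and has at most $v/(2k_1)$ pieces of kind (c).

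\medskip
Suppose that there is such a collection. By (K2) and \eqref{b2}, we can add for every uncovered $z\in Z$ a disjoint piece of kind (b) centred at $z$. Next, extend both ends of each piece of kind (b), and the attached face of each piece of kind (c), by $r-1$ unused vertices of $K_1$ along a tight path of $G$. Each time there are at least $(\kappa v/2)^{r-1}$ choices. So by Observation 5 the new end can be made typical for $H[K_1]$.

The components not supplied by pieces of kind (a) have $(1-o(1))v$ vertices, so there are at least $v/(2k_1)$ of them. Place the extended pieces of kind (c) at the beginnings of distinct such components, with the vertex of $B$ first. Place the extended pieces of kind (b) in these components so that any two pieces are separated by at least $r-1$ free positions. This is possible since there are $o(v)$ pieces, each of bounded order, and $k_m\to\infty$.

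All of $Z$ and at least $d$ vertices of $B$ are covered. So the set $K^*$ of unused vertices of $K_1$ is at least as large as the set of free positions. Map the free positions into $K^*$ by a uniformly random injection. A bad event prescribes the images of the free positions of an edge of $F$ so that it becomes a non-edge of $H$.

If an edge of $F$ has a free position, then its fixed vertices form a subset, possibly empty, of a typical face. As $|K^*|=(1-o(1))|K_1|$, this edge fails with probability $o(1)$. Hence the bad events at each position have total probability $o(1)$.

Now fix $y\in K^*$. A given edge of $F$ uses $y$ with probability $O(1/v)$. Only $o(v)$ edges have both fixed and free positions. An edge with no fixed position fails with conditional probability $o(1)$ given that it uses $y$, by the choice of $K_1$. So the bad events at $y$ also have total probability $o(1)$. The local lemma gives a copy of $F$. This contradiction proves the claim.

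\medskip
The claim, applied to the empty collection, gives $d\ge1$. Let $E_1$ be the set of edges of kind (c), and let $E_2$ be the set of edges with at least two vertices in $B$. Every other edge meeting $B$ consists of a vertex of $B$ and an unattached face. By \eqref{b2} there are at most $0.6\mu$ such edges. Hence $e(H)\ge g(n,k_1)$ gives
\begin{equation}\label{budget}
|E_1|+|E_2|\ge\binom{v-1}r-\binom{v-d}r+T+0.4\mu.
\end{equation}

\textbf{Case 1.} $d=1$. By the claim, $E_1$ is empty and $E_2$ is $P_{k_1}$-free. So $|E_2|\le T$, and \eqref{budget} gives $\mu=0$ and $|E_2|=T$. Thus $H$ is of clique type.

\textbf{Case 2.} $d\ge2$. We construct a collection contradicting the claim. Since $|E_2|=o(n^r)$ and $|E_2|\le|B|^2n^{r-2}$, the average degree in $E_2$ of the vertices of $B$ is at most $r\sqrt{|E_2|n^{r-2}}=o(M)$. So some $d-1$ vertices of $B$ meet only $o(d)M$ edges of $E_2$. Let $E_2'$ consist of the other edges of $E_2$. Adding these $d-1$ vertices to $K$ gives a $(v-1)$-set, so every $P_{k_1}$-free subset of $E_2'$ has at most $T$ edges. By \eqref{budget},
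$$|E_1|+|E_2'|\ge L+T\quad\text{for an integer }L=(1-o(1))(d-1)M.$$

A copy of $P_{k_i}$ in $E_2$ has $a_i$ disjoint edges, so it covers at least $2a_i$ vertices of $B$. If $d\le2a_1$, then $E_2'$ is $P_{k_1}$-free by the claim, and we choose $E\subseteq E_1$ with $|E|=L$. If $d>2a_1$, then $T\le a_1N=O(dM)$, and we choose $E\subseteq E_1\cup E_2'$ with $|E|=L+T$. In both cases $|E|=O(dM)$, and every $P_{k_1}$-free subset of $E\cap E_2$ has at most $|E|-L$ edges.

Call a vertex \emph{heavy} if it lies in at least $\theta M$ edges of $E$. There are $O(d)$ heavy vertices. Remove from $E$ the $O(d^2n^{r-2})=o(d)M$ edges containing two of them. A $P_k$ in the remaining edges has at most $\lceil k/r\rceil$ heavy vertices. We use three bounds on degrees.
\begin{itemize}
\item A vertex of $B$ lies in at most $(\theta+o(1))M$ edges of $E_1$, by the choice of $Z$.
\item A vertex of $K$ lies in at most $|B|\binom{|K|}{r-2}\le(\frac{r-1}{2r}+o(1))M$ edges of $E_1$.
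\item Every vertex $x$ lies in at most $0.7M$ edges of $E$. Indeed, at most $((1+\frac1{2r})^{r-1}-1+o(1))M\le0.65M$ edges contain $x$ and a vertex of $B\setminus\{x\}$, and the first bound covers the other edges.
\end{itemize}

First, while the edges of $E\cap E_2$ on unused vertices contain $P_{k_1}$, take a subpath as a copy of the next component of $F$. Stop if $d$ vertices of $B$ are covered. These pieces have $O(d)+k_1=o(v)$ vertices, so by the claim they cover only $p\le d-1$ vertices of $B$. A chosen copy of $P_{k_i}$ meets at most $0.7(a_i+1)M+k_i\theta M\le0.8a_iM$ edges of $E$. So at most $0.4pM$ edges are destroyed. What is left of $E\cap E_2$ is $P_{k_1}$-free. Hence at least $L-o(d)M-0.4pM$ edges of $E\cap E_1$ are left.

Next choose disjoint pieces of kind (b) or (c) among these edges, each covering one new vertex of $B$. Such a piece has at most two heavy vertices. So it meets at most
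$$\Big(\frac{r-1}r+(2r+1)\theta+o(1)\Big)M\le\Big(1-\frac1{2r}\Big)M$$
edges of $E\cap E_1$. Therefore, as long as at most $d-1$ vertices of $B$ are covered, at least $(\frac1{2r}-o(1))(d-1)M$ of these edges remain.

If $d\le v/(2k_1)$, take one of them as a piece of kind (c). If $d>v/(2k_1)$, then $d$ is large, so some vertex of $B$ lies in more than $\binom n{r-2}$ remaining edges, and (K2) gives a piece of kind (b). In either case we cover $d$ vertices of $B$, contrary to the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
The lower bound is Observation 1. If the upper bound or its equality statement fails, there is a sequence with $k_m\to\infty$ and $k_1=o(v)$ of $F$-free $r$-graphs $H$ which are of neither type and satisfy $e(H)\ge\max\{f(n),g(n,k_1)\}$. Pass to a subsequence on which $n/v$ has a finite or infinite limit.

If $n/v\to\infty$, then $H$ is of cover type by Theorem~\ref{main1}. Otherwise apply Lemma~\ref{stab}. In case (1), Lemma~\ref{cover} shows that $H$ is of cover type. In case (2), Lemma~\ref{clique} shows that $H$ is of clique type. Each outcome is a contradiction.

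For the last assertion it suffices to show that $f(n)>g(n,k_1)$ along any sequence with $k_m\to\infty$, $k_1=o(v)$ and $n\ge(1+\frac1{2r})v$. By (K1), $g(n,k_1)\le\binom vr+o(A)N$. If $n/v$ has a finite limit, the inequality follows from Observation 3. If $n/v\to\infty$, it follows from $f(n)=(1-o(1))AN$ and $\binom vr=o(A)N$.
\end{proof}

\begin{corollary}
For every $r\ge3$ there are $k_0$ and $m_0$ such that, for $k\ge k_0$, $m\ge m_0$ and all $n\ge mk$,
$$ex(n,m\cdot P_k)=\max\{f(n),g(n,k)\}.$$
Moreover, the extremal $r$-graphs are those of cover type or of clique type with parameter $k$, whichever are larger, and both in case of a tie.
\end{corollary}

\section{Conclusion}

Theorems~\ref{main1} and \ref{main2} show that the two constructions known for disjoint paths in graphs also govern long disjoint tight paths. Three gaps remain.
\begin{itemize}
\item The constants $k_0$ and $m_0$ are not explicit, and the lower order terms $h(n,k)$ and $ex(n,\cL)$, for $\rho\ge1$, are not evaluated exactly.
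\item For paths of unequal orders and $n<(1+\frac1{2r})v$, Theorem~\ref{main2} may leave an additive gap of $O(k_1n^{r-1})$.
\item When one path contains almost all of $F$, the bound on $n$ in Theorem~\ref{main1} is probably too large.
\end{itemize}
On the last point, the size $f(n)$ exceeds the bound of Theorem~\ref{Kalai} for $P_{k_1}$ once $n$ is a large multiple of $v^2/(v-k_1)$. This suggests the following.

\begin{conjecture}
For every $r\ge3$ there are $k_0$ and $C$ such that $ex(n,F)=f(n)$ whenever $m\ge2$, $k_m\ge k_0$ and $n\ge Cv^2/(v-k_1)$.
\end{conjecture}

\appendix
\section{Proof of observations}

\noindent\textbf{Observation 1.} Suppose that an $r$-graph of cover type contains $F$. Some $P_{k_i}$ then has at most $a_i-1$ vertices in the $s$-set. Each of them lies in at most $r$ edges of the path. So at least $k_i-r+1-r(a_i-1)\ge\rho+1$ edges of the path avoid the $s$-set. They form a tight linear forest, which contains a member of $\cL$, a contradiction.

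In an $r$-graph of clique type, no edge has exactly one vertex outside $K$. Consecutive edges of a tight path differ in one vertex. So a tight path either lies in $K$ or uses only edges with at least two vertices outside $K$. With parameter $k_m$ the second option is impossible for every component of $F$, and $K$ is too small to contain $F$.

\medskip\noindent\textbf{Observation 2.} If $\rho=0$, then $\cL$ consists of a single edge. Let $1\le\rho\le r-1$. An $\cL$-free $r$-graph has no $r$ disjoint edges, so fewer than $r^2$ vertices meet all its edges. It has no $P_{2r-1}$, so its degrees are at most $\binom n{r-2}$ by (K2). For the lower bound, choose greedily $\Omega(n^{r-2})$ faces, any two sharing at most $r-3$ vertices, and add one common new vertex to each. No two of the resulting edges are disjoint or form a tight path.

\medskip\noindent\textbf{Observation 3.} The estimate follows from $s=(1+o(1))v/r$ and Observation 2. The function $\phi$ is increasing for $c\ge1$. With $x=\frac1{2r}$ we have $\phi(1+x)=(1+x)^r-(1-x)^r>2rx=1$, since $r\ge3$.

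\medskip\noindent\textbf{Observation 4.} While some $(q-1)$-set lies in a positive number of edges smaller than $\kappa y$, delete these edges. Suppose that $p$ sets are treated and that the final $q$-graph has $\mu'$ non-edges. Then $\mu'\le\mu+p\kappa y$ and $p(y-q+1)\le q\mu'$. So $\mu'\le\mu+\mu'/19$ for large $y$, which gives $\mu'\le1.06\mu$.

\medskip\noindent\textbf{Observation 5.} The sets of any given size have average defect at most $\omega$. Apply Markov's inequality to each of the $2^{r-1}$ subsets of a random ordered face.

\begin{thebibliography}{99}
\bibitem{BK} N. Bushaw and N. Kettle, Tur\'an numbers of multiple paths and equibipartite forests, \emph{Combin. Probab. Comput.} 20 (2011), 837--853.
\bibitem{BK2} N. Bushaw and N. Kettle, Tur\'an numbers for forests of paths in hypergraphs, \emph{SIAM J. Discrete Math.} 28 (2014), 711--721.
\bibitem{CSW} C. Chi, S. Sun and Y. Wang, A proof of the Erd\H{o}s matching conjecture for large matchings via sharp tail probability for sums of i.i.d. nonnegative random variables, arXiv:2610.16203 (2026).
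\bibitem{Ch} F. R. K. Chung, Regularity lemmas for hypergraphs and quasi-randomness, \emph{Random Structures Algorithms} 2 (1991), 241--252.
\bibitem{E} P. Erd\H{o}s, A problem on independent $r$-tuples, \emph{Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.} 8 (1965), 93--95.
\bibitem{EG} P. Erd\H{o}s and T. Gallai, On maximal paths and circuits of graphs, \emph{Acta Math. Acad. Sci. Hungar.} 10 (1959), 337--356.
\bibitem{FS} R. J. Faudree and R. H. Schelp, Path Ramsey numbers in multicolorings, \emph{J. Combin. Theory Ser. B} 19 (1975), 150--160.
\bibitem{Fu} Z. F\"uredi, On finite set-systems whose every intersection is a kernel of a star, \emph{Discrete Math.} 47 (1983), 129--132.
\bibitem{FJKMV} Z. F\"uredi, T. Jiang, A. Kostochka, D. Mubayi and J. Verstra\"ete, Tight paths in convex geometric hypergraphs, \emph{Adv. Comb.} (2020), Paper 1.
\bibitem{GKL} E. Gy\H{o}ri, G. Y. Katona and N. Lemons, Hypergraph extensions of the Erd\H{o}s--Gallai theorem, \emph{European J. Combin.} 58 (2016), 238--246.
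\bibitem{LLP} B. Lidick\'y, H. Liu and C. Palmer, On the Tur\'an number of forests, \emph{Electron. J. Combin.} 20(2) (2013), Paper 62.
\bibitem{LS} L. Lu and L. Sz\'ekely, Using Lov\'asz local lemma in the space of random injections, \emph{Electron. J. Combin.} 14 (2007), R63.
\bibitem{MV} D. Mubayi and J. Verstra\"ete, Kalai's conjecture for tight trees, preprint (September 2026).
\bibitem{RS} O. Riordan and A. Scott, A short proof of the Erd\H{o}s--S\'os conjecture, arXiv:2609.15893 (2026).
\bibitem{S} M. Simonovits, A method for solving extremal problems in graph theory, stability problems, in \emph{Theory of Graphs (Tihany, 1966)}, Academic Press, 1968, 279--319.
\bibitem{YZ} L.-T. Yuan and X.-D. Zhang, Tur\'an numbers for disjoint paths, \emph{J. Graph Theory} 98 (2021), 499--524.
\end{thebibliography}
\end{document}
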